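\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bgl}{\operatorname{bgl}_1}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{sas}[thm]{Standing Assumption}
\theoremstyle{remark}
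\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Ruelle algebras and adjacency matrices of higher rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the stable Ruelle algebra of a $k$-graph can be
recovered from the adjacency matrices. For irreducible $k$-graphs with
$n$ vertices, the matrices determine its $K$-theory localised at a prime
$p$ if and only if $n=1$ or $k\le 2p-2$. Hence, in the aperiodic case,
they determine the algebra if and only if $n=1$ or $k\le 2$. This proves
the conjecture of Barlak, Omland and Stammeier on one-vertex $k$-graphs,
and shows that the HK conjecture fails for a $3$-graph with two vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The stable Ruelle algebra of an irreducible topological Markov shift is
strongly Morita equivalent to a Cuntz-Krieger algebra, so its $K$-groups
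can be read off from the defining matrix. In \cite{kp2} Kumjian and Pask
associated a $\Z^k$ action, and with it a stable Ruelle algebra $R_s$, to
an irreducible $k$-graph $\Lm$ with finitely many vertices. Their main
theorem says that $R_s$ is strongly Morita equivalent to $C^*(\Lm)$, and
that for aperiodic $\Lm$ it is a stable Kirchberg algebra, classified by
its $K$-theory. The theorem does not identify these $K$-groups. A
$k$-graph consists of $k$ commuting adjacency matrices together with a
system of factorisation rules, and one would like to know whether the
matrices alone suffice, as they do for $k=1$.

The matrices define a Koszul complex. Evans \cite{ev} found a spectral
sequence running from its homology to $K_*(C^*(\Lm))$, and deduced that
the matrices suffice for $k=2$ (see also \cite{aps}). Farsi, Kumjian, Pask
and Sims \cite{fkps} identified this homology with that of the path
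groupoid $\cG_\Lm$. The natural guess for all $k$ is thus an instance of
Matui's HK conjecture \cite{ma}:
\begin{equation}\label{hk}
K_i(R_s)\cong \bH_i(\Lm):=\bigoplus_{j\equiv i \ (\mathrm{mod}\ 2)}
H_j(\cG_\Lm),\qquad i=0,1 .
\end{equation}
It is known for $k\le2$, for products of $1$-graphs and in some other
special cases \cite{ma,fkps}, and it holds rationally by a theorem of
Proietti and Yamashita \cite{py}. The HK conjecture fails for certain
odometers \cite{sc,de,ch}, but to our knowledge it has remained open for
$k$-graphs with $k\ge3$. For one-vertex $k$-graphs with simple purely
infinite algebras, Barlak, Omland and Stammeier conjectured that the
factorisation rules do not affect $C^*(\Lm)$
\cite[Conjecture 5.11]{bos}. Fletcher, Gillaspy and Sims \cite{fgs}
reduced this to a connectedness problem for an equation of Yang-Baxter
type. Bruce, Kubota and Takeishi \cite{bkt} settled the related conjecture
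of \cite{bos} on integral dynamics, which concerns a particular family of
factorisation rules. We know of no earlier proof for arbitrary rules.

The paper is organised as follows. Section \ref{prelim} fixes notation and
lists the results we quote. In section \ref{tori} we replace $C^*(\Lm)$ by
a mapping torus and build a finite spectrum whose homology is
$H_*(\cG_\Lm)$ and whose complex $K$-homology is $K_*(C^*(\Lm))$. The
positive results follow from this. The construction is in the spirit of
Li's spectrum of an ample groupoid (see \cite{li,cl}), and our use of the
units of $K$-theory in the one-vertex case is suggested by the work of
Dadarlat and Pennig \cite{dp}.

In section \ref{cocycles} we compute the $KK$-class of the automorphism
defined by a $\Z/p$-valued cocycle on a $2$-graph, and give examples where
it is nontrivial. In the last section we use these cocycles to twist the
factorisation rules of a graph of rank $2p-1$. The model here is the
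classical appearance of elements of order $p^2$ in the $K$-theory of lens
spaces; Deeley \cite{de} used a discrepancy of the same kind for flat
manifolds. We then prove our main results (see Theorem \ref{main} and
Corollary \ref{class}). Suppose that $\Lm$ is an irreducible $k$-graph
with $n$ vertices and $p$ is a prime.
\begin{itemize}
\item[(i)] If $k\le 2p-2$, then (\ref{hk}) holds after localising at $p$.
\item[(ii)] If $n=1$, then (\ref{hk}) holds. If $\Lm$ is also aperiodic,
then $C^*(\Lm)$ is a tensor product of Cuntz algebras (see Theorem
\ref{onevertex}).
\item[(iii)] For every $n\ge2$ and $k\ge 2p-1$ there are two primitive
aperiodic $k$-graphs with $n$ vertices and the same matrices, whose stable
Ruelle algebras have different $K$-theory at $p$.
\end{itemize}
Thus the question is decided for every triple $(k,n,p)$. In the range
(iii) the $K$-groups are still given by the spectrum of section
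\ref{tori}, but we do not offer a closed formula for them in terms of the
factorisation rules.

\section{Preliminaries}\label{prelim}

In this section we set up notation for $k$-graphs, following
\cite{kp1,kp2}, and state the facts from $KK$-theory and stable homotopy
theory that will be needed.

A $k$-graph is a countable category $\Lm$ with a functor $d:\Lm\to\N^k$
such that each $\lm$ with $d(\lm)=m+l$ factors uniquely as $\mu\nu$ with
$d(\mu)=m$ and $d(\nu)=l$. Put $\Lm^m=d^{-1}(m)$. For vertices $u,v$ put
$u\Lm^m=\Lm^m\cap r^{-1}(u)$, $\Lm v=s^{-1}(v)$ and
$\Lm^m(u,v)=u\Lm^m\cap\Lm v$. Let $e_1,\dots,e_k$ be the generators of
$\N^k$ and let $e$ be their sum. The elements of $\Lm^{e_i}$ are the edges
of colour $i$, and the {\em adjacency matrices} are
$M_i(u,v)=|\Lm^{e_i}(u,v)|$.

\begin{sas}
Every $k$-graph has finitely many vertices, and each $M_i$ has finite
entries and no zero row or column.
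\end{sas}

The algebra $C^*(\Lm)$ is universal for partial isometries $s_\lm$ such
that the $s_v$ are orthogonal projections, $s_{\lm\mu}=s_\lm s_\mu$,
$s_\lm^*s_\lm=s_{s(\lm)}$ and $s_v=\sum_{\lm\in v\Lm^m}s_\lm s_\lm^*$. We
call $\Lm$ {\em irreducible} if for all $u,v$ some $\Lm^m(u,v)$ with
$m\neq0$ is nonempty, and {\em primitive} if one $m$ serves for all $u,v$.
Let $\sigma$ be the shift on the space of one-sided infinite paths, and
let $Z(\lm)$ be the cylinder set of $\lm$. We call $\Lm$ {\em aperiodic}
if each $Z(v)$ contains a path $x$ with $\sigma^mx\ne\sigma^lx$ whenever
$m\neq l$. All that we need about $R_s=R_s(\Lm)$ is the following.

\begin{thm}[{\cite[Theorem 5.6]{kp2}}]\label{kp}
If $\Lm$ is irreducible, then $R_s$ is strongly Morita equivalent to
$C^*(\Lm)$. If $\Lm$ is also aperiodic, then $R_s$ is a stable Kirchberg
algebra in the bootstrap class, and so is determined up to isomorphism by
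$K_*(R_s)$.
\end{thm}

By \cite[\S7]{fkps}, $H_*(\cG_\Lm)$ is the homology of the Koszul complex
$\bigwedge^*\Z^k\otimes\Z\Lm^0$ of the commuting operators $1-M_i^t$. In
particular it is finitely generated and is annihilated by each $1-M_i^t$.
It vanishes above degree $k$, and $H_k(\cG_\Lm)=\bigcap_i\ker(1-M_i^t)$ is
free. We write $\delta_v$ for the basis vectors of $\Z\Lm^0$, and
$A_{(p)}$ for the localisation of an abelian group $A$ at $p$.

\begin{lem}\label{aper}
Suppose that every row of $M_i$ has sum $\rho_i$, where
$\rho_1,\dots,\rho_k>1$ are pairwise coprime. Then $\Lm$ is aperiodic.
\end{lem}

\begin{proof}
There is a measure on the infinite path space which gives $Z(\lm)$ the
mass $\rho^{-d(\lm)}$. If the closed set $\{x:\sigma^mx=\sigma^lx\}$ has
an interior point, then it contains some $Z(\lm)$ with $d(\lm)\ge m,l$.
The sets $\sigma^mZ(\lm)$ and $\sigma^lZ(\lm)$ are then equal. They are
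cylinder sets of masses $\rho^{m-d(\lm)}$ and $\rho^{l-d(\lm)}$, so $m=l$.
Now apply the Baire category theorem in $Z(v)$.
\end{proof}

Let $E_\rho$ be the $1$-graph with one vertex and $\rho$ loops, so that
$C^*(E_\rho)=\cO_\rho$, where $\cO_1=C(\T)$. Recall from \cite{kp1} that
$C^*(\Lm_1\times\Lm_2)\cong C^*(\Lm_1)\otimes C^*(\Lm_2)$. Recall also
that if a finite group $G$ acts freely on $\Lm$, then $\Lm/G$ is a
$k$-graph and $C^*(\Lm)\rtimes G$ is strongly Morita equivalent to
$C^*(\Lm/G)$ \cite[Theorem 5.7]{kp1}. All our algebras lie in the
bootstrap class, so the universal coefficient theorem holds and the
K\"unneth sequence is split exact (see \cite{rs}, \cite[\S23]{bl}).
Kasparov products are written as compositions.

Limits of spectra are homotopy limits, and actions on spectra are homotopy
coherent. We write $\Sph$ for the sphere spectrum and $KU$ for periodic
complex $K$-theory. We use four standard facts.
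\begin{itemize}
\item[(S1)] There is a homotopy invariant functor $\bK$ from separable
$C^*$-algebras to $KU$-modules with $\pi_*\bK(A)=K_*(A)$, which takes
extensions to fibre sequences. For unital $A$ let $\bK_{\rm alg}(A)$ be
the group completion of the groupoid of finitely generated projective
$A$-modules. There is a natural map of spectra
$\bK_{\rm alg}(A)\to\bK(A)$ which is the identity on $\pi_0$ (see
\cite{ln} and \cite[\S\S2, 3]{lns}).
\item[(S2)] The group completion of the groupoid of finite sets is $\Sph$
(Barratt-Priddy-Quillen, see \cite{se}), and $\pi_j\Sph$ is finite for
$j>0$ (Serre).
\item[(S3)] For each prime $p$ we have
$KU_{(p)}\simeq\bigvee_{i=0}^{p-2}\Sigma^{2i}L$, where $\pi_tL=\Z_{(p)}$
if $2p-2$ divides $t$, and $\pi_tL=0$ otherwise \cite[Lecture 4]{ad}.
\item[(S4)] For a commutative ring spectrum $R$, the classifying space of
the automorphisms of the $R$-module $R$ is the zeroth space of a spectrum
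$\bgl R$, natural in $R$. One has $\pi_1\bgl R=(\pi_0R)^\times$ and
$\pi_j\bgl R=\pi_{j-1}R$ for $j\ge2$ (see \cite{abg}).
\end{itemize}

\section{Mapping tori}\label{tori}

In this section we describe $K_*(C^*(\Lm))$ by an action of $\N^k$ on a
sum of algebras of compact operators. This action only moves basis
vectors, so it lifts from $KU$ to the sphere spectrum.

Let $D=\bigoplus_{v\in\Lm^0}\cK(\ell^2(\Lm v))$, with matrix units
$\theta_{\lm,\mu}$ for $s(\lm)=s(\mu)$. We identify $K_0(D)$ with
$\Z\Lm^0$ by $[\theta_{v,v}]=\delta_v$. The formula
$$
\varphi_m(\theta_{\lm,\mu})=\sum_{\nu\in s(\lm)\Lm^m}\theta_{\lm\nu,\mu\nu}
$$
defines an action of $\N^k$ on $D$ by injective endomorphisms, and
$\varphi_{e_i}$ induces $M_i^t$ on $K_0(D)$. With $I=[0,1]$ set
$$
T=T(\Lm)=\{f\in C(I^k,D): f(t+e_i)=\varphi_{e_i}(f(t))
\text{ whenever } t,\,t+e_i\in I^k\}.
$$
Let $\iota$ be the inclusion of the ideal $S^kD=C_0((0,1)^k,D)$, and let
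$\ev:T\to D$ be evaluation at $0$.

An automorphism of $\Lm$ induces automorphisms of $C^*(\Lm)$ and $D$. So
does a functor $\chi:\Lm\to\T$, by $s_\lm\mapsto\chi(\lm)s_\lm$ and
$\theta_{\lm,\mu}\mapsto\chi(\lm)\overline{\chi(\mu)}\theta_{\lm,\mu}$.
These automorphisms of $D$ commute with $\varphi$, and so act on $T$.

\begin{pro}\label{torus}
There is a $KK$-equivalence of degree $k$ between $T$ and $C^*(\Lm)$ which
intertwines the classes of the automorphisms just described. Up to a
common sign it takes $\iota_*\delta_v$ to $[s_v]$ for all $v$.
\end{pro}

\begin{proof}
Let $\epsilon_{a,b}$ be the matrix units of $\cK(\ell^2(\Z^k))$. For
$l\in\Z^k$ embed $D$ in $C^*(\Lm)\otimes\cK(\ell^2(\Z^k))$ by
$$
j_l(\theta_{\lm,\mu})=s_\lm s_\mu^*\otimes\epsilon_{l-d(\lm),\,l-d(\mu)} .
$$
Then $j_{l+m}\varphi_m=j_l$. The closure $B$ of $\bigcup_lj_l(D)$ is the
standard copy of the crossed product of $C^*(\Lm)$ by the gauge action.
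The dual action $\gamma$ satisfies $\gamma_mj_l=j_{l-m}$, and
$B\rtimes_\gamma\Z^k\cong C^*(\Lm)\otimes\cK(\ell^2(\Z^k))$ by Takai
duality (cf.\ \cite[\S5]{kp1}).

Define $T_B$ from $(B,\gamma)$ as $T$ was defined from $(D,\varphi)$.
Forming a mapping torus commutes with increasing unions, so $T_B$ is the
inductive limit of copies of $T$, the connecting map being $\varphi_e$
applied pointwise. Extend each $f\in T$ to $[0,\infty)^k$ by
$f(t+m)=\varphi_m(f(t))$. Translation by $te$, for $t\in I$, is a homotopy
from the identity to the connecting map. Hence $j_0:T\to T_B$ is an
isomorphism on $K$-theory, and therefore a $KK$-equivalence.

The algebra $T_B$ is induced from $\Z^k$ to $\R^k$. Green's imprimitivity
theorem and the Connes-Thom isomorphism \cite{fs} give a $KK$-equivalence
of degree $k$ between $T_B$ and $B\rtimes\Z^k$, natural for equivariant
maps. Up to sign it carries the inclusion $S^kB\subset T_B$ to the
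inclusion $B\subset B\rtimes\Z^k$, as in the derivation of the
Pimsner-Voiculescu sequence in \cite[\S10.4]{bl}. Finally, the maps $j_l$
are equivariant for the stated automorphisms, and
$j_0(\theta_{v,v})=s_v\otimes\epsilon_{0,0}$.
\end{proof}

Given an action of $\N^k$ on a spectrum $\bF$, write $\bF^{h\N^k}$ for its
limit. This is obtained by taking the fibre of $1-e_i$ successively for
$i=1,\dots,k$. It is a finite limit, so it commutes with smash products.

\begin{pro}\label{spectrum}
There is an action of $\N^k$ on $\bF=\bigvee_{v\in\Lm^0}\Sph$, inducing
the matrices $M_i^t$ on $\pi_0$, such that $X=\Sigma^k\bF^{h\N^k}$ is a
finite spectrum with cells in dimensions $0,\dots,k$ and
$$
H_*(X;\Z)\cong H_*(\cG_\Lm),\qquad KU_*(X)\cong K_*(C^*(\Lm)).
$$
The $0$-cells of $X$ correspond to the classes $[s_v]$.
\end{pro}

\begin{proof}
Let $\mathcal F$ be the groupoid of finite sets $U$ equipped with a map
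$v:U\to\Lm^0$; it is symmetric monoidal under disjoint union. For
$m\in\N^k$ let $U\cdot m=\{(x,\nu):x\in U,\ \nu\in v(x)\Lm^m\}$, equipped
with the map $(x,\nu)\mapsto s(\nu)$. By the factorisation property,
composition in $\Lm$ gives natural bijections
$(U\cdot m)\cdot l\cong U\cdot(m+l)$, and these are associative. So $\N^k$
acts on $\mathcal F$, and hence on its group completion. By (S2) this
group completion is $\bF$, and $e_i$ acts on $\pi_0$ as $M_i^t$.

Let $D^+$ be the unitisation of $D$, and let $\mathcal P$ be the groupoid
of finitely generated projective right $D^+$-modules $P$ with
$P\otimes_{D^+}\C=0$. Then $\N^k$ acts on $\mathcal P$ by extension of
scalars along $\varphi_m$. The group completion of $\mathcal P$ maps
equivariantly to the fibre of $\bK_{\rm alg}(D^+)\to\bK_{\rm alg}(\C)$,
and so to $\bK(D)$ by (S1).

Define a symmetric monoidal functor $\mathcal F\to\mathcal P$ by
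$U\mapsto\bigoplus_{x\in U}\theta_{v(x),v(x)}D$. Extension of scalars
along $\varphi_m$ takes $\theta_{v,v}D$ to
$\bigoplus_{\nu\in v\Lm^m}\theta_{\nu,\nu}D$, and left multiplication by
$\theta_{s(\nu),\nu}$ identifies $\theta_{\nu,\nu}D$ with
$\theta_{s(\nu),s(\nu)}D$. These identifications respect composition,
because
$$
\theta_{s(\mu),\mu}\,\varphi_l(\theta_{s(\nu),\nu})=\theta_{s(\mu),\nu\mu}
\qquad\text{for }\mu\in s(\nu)\Lm^l .
$$
The functor is therefore equivariant. We obtain an equivariant map
$\bF\to\bK(D)$, and hence an equivariant map of $KU$-modules
$KU\wedge\bF\to\bK(D)$. The latter is an equivalence, since $\bK(D)$ is
free on the classes $[\theta_{v,v}]$.

The mapping torus of an endomorphism $\psi$ of an algebra $A$ is the
pullback of the surjection $C(I,A)\to A\oplus A$ along $({\rm id},\psi)$.
By (S1) its $K$-theory spectrum is $\bK(A)^{h\N}$, naturally in
$(A,\psi)$. Applying this $k$ times gives
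$$
\Sigma^k\bK(T)\simeq\Sigma^k\bK(D)^{h\N^k}\simeq KU\wedge X .
$$
Now $X$ is the total cofibre of the $k$-cube with $\bF$ at each vertex and
$1-e_i$ along the edges in direction $i$. It has a $j$-cell for each
element of $\Lm^0$ and each $j$-element subset of $\{1,\dots,k\}$, and its
cellular chain complex is the Koszul complex. The inclusion of the
$0$-cells corresponds to $\iota$. The result now follows from Proposition
\ref{torus}.
\end{proof}

\begin{thm}\label{large}
Let $p$ be a prime. If $k\le2p-2$, or if $H_*(\cG_\Lm)$ has no
$p$-torsion, then $K_i(C^*(\Lm))_{(p)}\cong\bH_i(\Lm)_{(p)}$ for $i=0,1$.
\end{thm}

\begin{proof}
Let $L$ be as in (S3), and consider the Atiyah-Hirzebruch spectral
sequence $H_j(X;\pi_tL)\Rightarrow L_{j+t}(X)$. A nonzero differential
lowers $j$ by at least $2p-1$, so for $k\le2p-2$ there are none. The
filtration quotients of $L_m(X)$ are then the groups $H_j(X)_{(p)}$ with
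$0\le j\le k$ and $j\equiv m$ modulo $2p-2$. There is at most one such
$j$, unless $k=2p-2$ and $m\equiv0$. In that case $L_m(X)$ is an extension
with subgroup $H_0(X)_{(p)}$ and free quotient $H_k(X)_{(p)}$, so it
splits. Summing $L_{i-2l}(X)$ over $l=0,\dots,p-2$ gives the result.

If instead $H_*(X)$ has no $p$-torsion, then the differentials vanish
because they vanish rationally. The extensions split because all the
terms are free.
\end{proof}

\begin{thm}\label{onevertex}
Suppose that $\Lm$ has one vertex and $\rho_i$ edges of colour $i$. Then
there is an isomorphism
$K_*(C^*(\Lm))\cong K_*(\cO_{\rho_1}\otimes\dots\otimes\cO_{\rho_k})$
preserving the class of the unit, and $K_i(C^*(\Lm))\cong\bH_i(\Lm)$ for
$i=0,1$. If $\Lm$ is aperiodic, then
$C^*(\Lm)\cong\cO_{\rho_1}\otimes\dots\otimes\cO_{\rho_k}$.
\end{thm}

\begin{proof}
Here $\bF=\Sph$, and $e_i$ acts with degree $\rho_i$. Put
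$q=\rho_1\cdots\rho_k$. Each $\rho_i$ acts as the identity on $H_*(X)$, so
$X\to X[1/q]$ is an equivalence. Thus
$KU\wedge X\simeq\Sigma^kKU[1/q]^{h\N^k}$, where the action on $KU[1/q]$
is induced from that on $\Sph[1/q]$.

These actions are by equivalences, and the classifying space of $\N^k$ is
the torus $\T^k$. By (S4) the action on $KU[1/q]$ is classified by a
composite map of spectra
$$
\Sigma^\infty\T^k\longrightarrow\bgl\Sph[1/q]\longrightarrow\bgl KU[1/q].
$$
The spectrum $\Sigma^\infty\T^k$ is a wedge of spheres, in which the
summands of dimension one are the coordinate circles. On the $i$th circle
the composite is the unit $\rho_i\in\Z[1/q]^\times$. On a sphere of
dimension $j\ge2$ it lies in the image of
$\pi_{j-1}\Sph[1/q]\to\pi_{j-1}KU[1/q]$. This image is zero, since the
first group is finite and the second is torsion free.

So the pointed homotopy class of the classifying map depends only on
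$\rho_1,\dots,\rho_k$, and is the same for $\Lm$ as for
$E_{\rho_1}\times\dots\times E_{\rho_k}$. A pointed homotopy gives an
equivalence between the two actions which is the identity on $KU[1/q]$.
The resulting isomorphism of $K$-groups preserves the class of the
$0$-cell, which is the class of the unit.

The Koszul complex is the tensor product of the complexes
$1-\rho_i:\Z\to\Z$, whose homology groups are $K_*(\cO_{\rho_i})$. The
split K\"unneth sequences for complexes and for $C^*$-algebras now give
$K_i(C^*(\Lm))\cong\bH_i(\Lm)$ (cf.\ \cite{ma}).

Suppose that some $\rho_i=1$, and let $f$ be the edge of colour $i$. Then
$f\lm=\pi(\lm)f$ for an automorphism $\pi$ of $\Lm$. It has finite order
$l$, so $\sigma^{le_i}$ is the identity. Hence, if $\Lm$ is aperiodic,
then every $\rho_i\ge2$. Both algebras are then unital Kirchberg algebras
in the bootstrap class, and the Kirchberg-Phillips theorem \cite{ph}
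applies.
\end{proof}

\section{Cocycles on $2$-graphs}\label{cocycles}

In this section $Y$ is a $2$-graph, $p$ is a prime, $\zeta=e^{2\pi i/p}$
and $c:Y\to\Z/p$ is a functor. We compute the $KK$-class of the
automorphism $\alpha$ of $T=T(Y)$ induced by $\zeta^c$. We then construct
examples in which $\alpha$ acts nontrivially on $K_0$.

The ideals $S^2D\subset\ker\ev$ of $T$ give the subquotients $S^2D$,
$SD\oplus SD$ and $D$, and the boundary maps are the Koszul differentials.
Since $K_1(D)=0$, we get an exact sequence (cf.\ \cite{ev})
\begin{equation}\label{ranktwo}
0\longrightarrow H_0(\cG_Y)\overset{\iota_*}{\longrightarrow}K_0(T)
\overset{\ev_*}{\longrightarrow}H_2(\cG_Y)\longrightarrow0 .
\end{equation}
It splits because $H_2(\cG_Y)$ is free.

Choose an integer lift $\tilde c(\nu)$ of $c(\nu)$ for every edge $\nu$.
Each $\nu\in Y^e$ factors as $\nu_1\nu_2=\nu_2'\nu_1'$, where the
subscripts indicate colours. Define integers
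$$
\omega(\nu)=\frac{\tilde c(\nu_1)+\tilde c(\nu_2)
-\tilde c(\nu_2')-\tilde c(\nu_1')}{p},\qquad
\Theta(v,v')=\sum_{\nu\in Y^e(v,v')}\omega(\nu).
$$
If we put $M_i'(v,v')=\sum_{\nu\in Y^{e_i}(v,v')}\tilde c(\nu)$, then
\begin{equation}\label{theta}
p\,\Theta=[M_1',M_2]+[M_1,M_2'] .
\end{equation}

\begin{pro}\label{alpha}
In $KK(T,T)$ we have $[\alpha]=1+u$ with
$u=[\iota]\circ\kappa\circ[\ev]$, where $\kappa\in KK(D,S^2D)$ induces
$\pm\Theta^t$ on $K_0$. Moreover $u^2=0$ and $pu=0$.
\end{pro}

\begin{proof}
Let $\cU=\prod_vU(\ell^2(Yv))$ be the unitary group of the multiplier
algebra of $D$, with the norm topology. Each $Yv$ is infinite, so $\cU$ is
contractible by Kuiper's theorem \cite{ku}. Given $a:Y^m\to\T$, let
$\hat a\in\cU$ multiply the basis vector indexed by $\lm\nu$ by $a(\nu)$
for $\nu\in Y^m$, and fix the other basis vectors. Note that $\hat a$
commutes with $\varphi_m(D)$.

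Let $Q$ be the disc obtained from $I^2$ by replacing the corner $(1,1)$
with an arc $\{q_t:t\in I\}$, where $q_0$ is the end of the right side and
$q_1$ is the end of the top side. We regard the elements of $T$ as
functions on $Q$ which are constant on this arc. By a {\em gluing} we mean
a pair of functions $a_i:Y^{e_i}\to\T$ together with a path of functions
$b_t:Y^e\to\T$ such that
$$
b_0(\nu)=a_2(\nu_2')a_1(\nu_1'),\qquad b_1(\nu)=a_1(\nu_1)a_2(\nu_2).
$$
Given a gluing, let $\cL$ consist of the $g\in C(Q,D)$ which satisfy
\begin{gather*}
g(1,t)=\hat a_1\varphi_{e_1}(g(0,t)),\qquad
g(t,1)=\hat a_2\varphi_{e_2}(g(t,0))\qquad(0\le t<1),\\
g(q_t)=\hat b_t\varphi_e(g(0,0))\qquad(0\le t\le1).
\end{gather*}
The conditions on $b_0$ and $b_1$ make these equations consistent at the
ends of the arc. Under pointwise operations $\cL$ is a $T$-bimodule with
$T$-valued inner products $g^*g'$ and $gg'^*$. Both are full: every
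irreducible representation of $T$ factors through evaluation at a point of
$[0,1)^2$, and there the value of $g$ may be prescribed. So $\cL$ is an
imprimitivity bimodule, and has a class $[\cL]\in KK(T,T)$. A path of
gluings gives an imprimitivity bimodule over $C(I,T)$ in the same way, so
$[\cL]$ is constant along such a path. If $\cL=VT$ for some
$V\in C(Q,\cU)$, then $[\cL]=[\Ad V^*]$.

For $z\in I$ consider the gluing
$$
a_i=\exp\Big(2\pi \sqrt{-1}\,\frac{z\tilde c}{p}\Big),\qquad
b_t(\nu)=\exp\Big(2\pi\sqrt{-1}\Big(
z\,\frac{\tilde c(\nu_2')+\tilde c(\nu_1')}{p}
+(z-1)\,t\,\omega(\nu)\Big)\Big).
$$
The condition on $b_1$ holds because $\omega$ is integer valued. At $z=1$
all these functions equal $\zeta^c$. Then $\cL=VT$, where $V$ is the
constant diagonal unitary $\diag(\zeta^{c(\lm)})$, and so
$[\cL]=[\alpha^{-1}]$.

At $z=0$ we have $a_i=1$, and $b_t=\exp(-2\pi\sqrt{-1}\,t\omega)$ is a
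loop. Let $Q_0\subset Q$ be the disc lying over $[\frac12,1]^2$. Since
$\cU$ is contractible, there is $V\in C(Q,\cU)$ with $V(q_t)=\hat b_t$,
such that $V=1$ on the rest of $\partial Q$ and outside $Q_0$. Then
$\cL=VT$, and hence $[\alpha^{-1}]=[\Ad V^*]$.

Let $\psi$ be the endomorphism of $T$ given by
$\psi(f)(t_1,t_2)=f(\min(2t_1,1),\min(2t_2,1))$; it is homotopic to the
identity. The functions $V^*\psi(f)V$ and $\psi(f)$ agree outside the
interior of $Q_0$, and on $Q_0$ the second is constantly equal to
$\varphi_e(\ev f)$. Therefore
$$
[\alpha^{-1}]-1=[\Ad V^*\circ\psi]-[\psi]
=[\iota]\circ\kappa_0\circ[\ev],
$$
where $\kappa_0\in KK(D,S^2D)$ is the class of the quasi-homomorphism
$(\Ad V^*\circ\varphi_e,\varphi_e)$ over $Q_0$.

The range of $\varphi_e(\theta_{v,v})$ has a basis indexed by $vY^e$. The
projection $V^*\varphi_e(\theta_{v,v})V$ defines the bundle over
$Q_0/\partial Q_0$ obtained from this space by clutching with the diagonal
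loop $\hat b_t^*$. In the summand of $D$ indexed by $v'$, its Chern number
is, up to a fixed sign, the winding number of the determinant of that
loop. This winding number is $\Theta(v,v')$. So $\kappa_0$ induces
$\pm\Theta^t$.

Put $\kappa=-\kappa_0$. Since $\ev\circ\iota=0$ we have $u^2=0$, and so
$[\alpha]=(1-u)^{-1}=1+u$. Finally, $1=[\alpha^p]=1+pu$.
\end{proof}

Let $J$ denote the square matrix with every entry equal to $1$.

\begin{lem}\label{block}
Let $n\ge2$, and let $m_1,m_2$ be positive integers prime to $p$. There is
a $2$-graph $Y$ with vertices $1,\dots,n$ and matrices $M_i=1+pm_iJ$,
together with a functor $c:Y\to\Z/p$ and a class $x\in K_0(T)$, such that
$ux\notin pK_0(T)$. If $p$ is odd, we may arrange that $Y$ has an
automorphism $\tau$ of order two which induces the transposition $(1\,2)$
on vertices and satisfies $c\circ\tau=-c$ and $\tau_*x=-x$.
\end{lem}

\begin{proof}
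Put $(d_1,\dots,d_n)=(1,0,\dots,0)$ if $p=2$, and
$(d_1,\dots,d_n)=(1,-1,0,\dots,0)$ if $p$ is odd. At each vertex $v$ place
a loop of colour $1$ with label $d_v$ and a loop of colour $2$ with label
$0$. In addition, for all vertices $v,v'$, all $a\in\Z/p$ and
$1\le l\le m_i$, take an edge $(v,v',a,l)$ of colour $i$ with range $v$,
source $v'$ and label $a$.

Record a label $a$ by the element $g^a$ of $\Z[g]/(g^p-1)$, and put
$N=\sum_ag^a$. The two labelled adjacency matrices are
$$
\diag(g^{d_v})+m_1NJ\qquad\text{and}\qquad 1+m_2NJ .
$$
They commute, because $gN=N$. So for each triple $(v,v',a)$, the paths of
length two with range $v$, source $v'$ and total label $a$ are equal in
number for the two orders of the colours. Any choice of bijections between
these sets defines a $2$-graph $Y$ (see \cite[\S6]{kp1}), and the labels
extend to a functor $c$.

For odd $p$ let $\tau$ act on the vertices, and on the loops first placed,
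by $(1\,2)$, and put $\tau(v,v',a,l)=(\tau v,\tau v',-a,l)$. We must
choose the bijections equivariantly. This is immediate for a pair of
triples interchanged by $\tau$. For a fixed triple we must check that the
two sets of paths have equally many fixed points. A path is fixed exactly
when both its edges are. The fixed edges of colour $i$ form a graph on
$\{3,\dots,n\}$ with matrix $1+m_iJ$, and these two matrices commute, as
required.

Lift the labels by $d_v$ and $0$ on the loops first placed, and into
$\{0,\dots,p-1\}$ on the other edges. With $P=\diag(d_v)$ we have
$M_1'=P+m_1\binom p2J$ and $M_2'=m_2\binom p2J$. By (\ref{theta}),
$\Theta=m_2(PJ-JP)$. The vector $\xi=\delta_1-\delta_2$ satisfies
$J\xi=0$, so it lies in $H_2(\cG_Y)$, and
$$
\Theta^t\xi=m_2JP\xi=m_2(d_1-d_2)(\delta_1+\dots+\delta_n).
$$
This vector is nonzero modulo $p$.

By (\ref{ranktwo}) there is $x_0\in K_0(T)$ with $\ev_*x_0=\xi$. Put
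$x=x_0$ if $p=2$. If $p$ is odd put $x=x_0-\tau_*x_0$, so that
$\ev_*x=2\xi$ and $\tau_*x=-x$. In either case $ux$ is a multiple of
$\iota_*\Theta^t\xi$ by an integer prime to $p$. Since $M_i\equiv1$ modulo
$p$, we have $H_0(\cG_Y)\otimes\Z/p=(\Z/p)^n$. As (\ref{ranktwo}) splits,
it follows that $ux\notin pK_0(T)$.
\end{proof}

\section{Factorisation rules}\label{rules}

In this section we show that the bounds of section \ref{tori} are sharp,
and deduce our main results. We multiply $p-1$ of the $2$-graphs of Lemma
\ref{block} and add one further colour, twisted by their cocycles. When
$p$ is odd we then divide by a finite group, to bring the number of
vertices down to $n$.

Fix a prime $p$ and an integer $n\ge2$. Put $n_1=n$, and $n_j=2$ for
$2\le j\le p-1$. Let
$$
G=\{\varepsilon\in\{\pm1\}^{p-1}:\varepsilon_1\cdots\varepsilon_{p-1}=1\},
\qquad h=|G|=2^{p-2}.
$$
Note that $h$ is prime to $p$, and that $G$ is trivial when $p=2$. By
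Dirichlet's theorem we may choose positive integers $m_{j,i}\equiv1$
modulo $p$, for $1\le j\le p-1$ and $i=1,2$, such that the numbers
$1+pn_jm_{j,i}$ are distinct primes greater than $1+hp$. Apply Lemma
\ref{block} to $n_j,m_{j,1},m_{j,2}$ to obtain $Y_j,c_j,x_j$ and, for odd
$p$, $\tau_j$. Using Proposition \ref{torus}, we transfer $\alpha_j$,
$u_j$ and $x_j$ to $A_j=C^*(Y_j)$.

Let $\Gamma=Y_1\times\dots\times Y_{p-1}$. This is a $(2p-2)$-graph, with
$A=C^*(\Gamma)=\bigotimes_jA_j$. Let $\varepsilon\in G$ act on $\Gamma$ by
applying $\tau_j$ in each coordinate where $\varepsilon_j=-1$. The action
is free: a nontrivial $\varepsilon$ has $\varepsilon_j=-1$ for some
$j\ge2$, and then $\tau_j$ fixes no vertex. Hence $\Gamma/G$ has $n$
vertices.

Let $W=(G\times\Z/p)\sqcup\{*\}$, so that $|W|=1+hp$. Let $\lm\in\Gamma$
and $\varepsilon\in G$ act on $W$ by fixing $*$ and by
$$
\lm\cdot(\eta,a)=\Big(\eta,\ a+\sum_j\eta_jc_j(\lm_j)\Big),\qquad
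\varepsilon(\eta,a)=(\varepsilon\eta,a).
$$
Since $c_j\circ\tau_j=-c_j$, we have
$(\varepsilon\lm)\cdot(\varepsilon w)=\varepsilon(\lm\cdot w)$. Extend
both actions letter by letter to finite words $\mathbf w$ in $W$. Let
$\tilde\Lm$ be the set of pairs $(\mathbf w,\lm)$, with degree
$(d(\lm),|\mathbf w|)$ and composition
$$
(\mathbf w,\lm)(\mathbf w',\lm')=(\mathbf w\,(\lm\cdot\mathbf w'),\lm\lm')
\qquad\text{when }s(\lm)=r(\lm').
$$
The factorisation property holds because each $\lm$ permutes $W$. So
$\tilde\Lm$ is a $(2p-1)$-graph, and $G$ acts freely on it by
$\varepsilon(\mathbf w,\lm)=(\varepsilon\mathbf w,\varepsilon\lm)$. (This
is an instance of the $k$-morph construction of \cite{kps}.)

\begin{lem}\label{order}
The group $K_0(C^*(\tilde\Lm))$ contains a $G$-invariant element of order
$p^2$.
\end{lem}

\begin{proof}
The elements $S_w=\sum_{v\in\Gamma^0}s_{(w,v)}$ are isometries which
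satisfy
$$
\sum_{w\in W}S_wS_w^*=1,\qquad
s_\lm S_w=S_{\lm\cdot w}s_\lm\quad(\lm\in\Gamma).
$$
Conversely, given a unital representation of $A$ and isometries with these
properties, the products $S_{\mathbf w}s_\lm$ satisfy the relations for
$\tilde\Lm$. Thus $C^*(\tilde\Lm)$ is the Cuntz-Pimsner algebra of the
correspondence $\cE=\C^W\otimes A$, with left action
$s_\lm(\delta_w\otimes a)=\delta_{\lm\cdot w}\otimes s_\lm a$. By
Pimsner's exact sequence \cite{pi}, the kernel of the map
$K_0(A)\to K_0(C^*(\tilde\Lm))$ induced by inclusion is the image of
$[\cE]-1$.

Decomposing $\C^W$ into characters and using Proposition \ref{alpha}, we
find
$$
[\cE]-1=\sum_{\eta\in G}\sum_{l=0}^{p-1}\bigotimes_j[\alpha_j^{l\eta_j}]
=\sum_{\eta\in G}\sum_{l=0}^{p-1}\bigotimes_j(1+l\eta_ju_j).
$$
Expand the last product, and recall that $pu_j=0$. Modulo $p$, the sum
$\sum_ll^m$ is $0$ for $0<m<p-1$ and is $-1$ for $m=p-1$. Since
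$\eta_1\cdots\eta_{p-1}=1$, we obtain
$$
[\cE]-1=h(p-U),\qquad\text{where }U=u_1\otimes\dots\otimes u_{p-1}.
$$
We have $pU=0$. Moreover $U$ kills the torsion subgroup of $K_0(A)$,
because it factors through the tensor product of the algebras $D$ attached
to the $Y_j$, which has torsion free $K$-theory.

Put $x=\bigotimes_jx_j$ and $y=Ux=\bigotimes_ju_jx_j$. Each $u_jx_j$ is
nonzero modulo $p$, and $\bigotimes_jK_0(A_j)$ is a direct summand of
$K_0(A)$ by the K\"unneth theorem. Hence $y\notin pK_0(A)$. Let $z$ be the
image of $hx$ in $K_0(C^*(\tilde\Lm))$. Then $pz$ is the image of $hy$,
and so $p^2z=0$.

Suppose that $pz=0$. Then $hy=hpx'-hUx'$ for some $x'\in K_0(A)$. Since
$y$ and $Ux'$ are torsion, so is $x'$, and therefore $Ux'=0$. This gives
$hy\in pK_0(A)$, which is impossible as $h$ is prime to $p$. Thus $z$ has
order $p^2$.

Finally, $\varepsilon\in G$ multiplies $x$ by
$\varepsilon_1\cdots\varepsilon_{p-1}=1$, and the map
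$A\to C^*(\tilde\Lm)$ is equivariant. So $z$ is invariant.
\end{proof}

\begin{pro}\label{examples}
Let $p$ be a prime, $n\ge2$ and $k\ge2p-1$. There are primitive aperiodic
$k$-graphs $\Lm$ and $\Lm'$, with $n$ vertices and the same adjacency
matrices, such that $K_0(C^*(\Lm))$ has an element of order $p^2$, while
$K_*(C^*(\Lm'))_{(p)}$ and $H_*(\cG_\Lm)_{(p)}$ are annihilated by $p$.
\end{pro}

\begin{proof}
First let $k=2p-1$, and put
$$
\Lm=\tilde\Lm/G,\qquad \Lm'=(\Gamma/G)\times E_{1+hp}.
$$
In both graphs the first $k-1$ matrices are those of $\Gamma/G$, and the
last is the scalar matrix $1+hp$. So $hp$ annihilates $H_*(\cG_\Lm)$. By
the split K\"unneth sequence it also annihilates $K_*(C^*(\Lm'))$.

Let $z$ be given by Lemma \ref{order}. The inclusion into the crossed
product, followed by the regular representation,
$$
C^*(\tilde\Lm)\longrightarrow C^*(\tilde\Lm)\rtimes G
\longrightarrow C^*(\tilde\Lm)\otimes\cK(\ell^2(G)),
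$$
induces $\sum_{\varepsilon\in G}\varepsilon_*$ on $K_0$. It therefore
takes $z$ to $hz$, which has order $p^2$. Hence the image of $z$ in
$K_0(C^*(\tilde\Lm)\rtimes G)\cong K_0(C^*(\Lm))$ has order $p^2$.

For larger $k$, multiply both graphs by further factors $E_\rho$, using a
new prime $\rho\equiv1$ modulo $p^2$, greater than $1+hp$, each time. If a
finitely generated abelian group has an element of order $p^2$, then so
does its tensor product with $\Z/(\rho-1)$. By the K\"unneth theorem all
the stated properties of the groups persist.

In every case $M_1\cdots M_k$ has positive entries, so the graphs are
primitive. Each $M_i$ has constant row sum, and these sums are $1+hp$
together with distinct larger primes. So the graphs are aperiodic by Lemma
\ref{aper}.
\end{proof}

\begin{thm}\label{main}
Let $k,n\ge1$ and let $p$ be a prime. The following are equivalent.
\begin{itemize}
\item[(i)] $n=1$ or $k\le2p-2$.
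\item[(ii)] For every irreducible $k$-graph $\Lm$ with $n$ vertices,
$K_i(R_s(\Lm))_{(p)}\cong\bH_i(\Lm)_{(p)}$ for $i=0,1$.
\item[(iii)] For primitive aperiodic $k$-graphs $\Lm$ with $n$ vertices,
the groups $K_*(R_s(\Lm))_{(p)}$ depend up to isomorphism only on the
adjacency matrices.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{kp} we may replace $R_s(\Lm)$ by $C^*(\Lm)$. Theorems
\ref{large} and \ref{onevertex} show that (i) implies (ii). Since
$\bH_i(\Lm)$ is computed from the matrices, (ii) implies (iii). If (i)
fails, then so does (iii), by Proposition \ref{examples}.
\end{proof}

\begin{cor}\label{class}
Let $\Lm$ and $\Lm'$ be irreducible aperiodic $k$-graphs with $n$ vertices
and the same adjacency matrices. Let $\Pi$ be the set of primes
$p\le(k+1)/2$, and let $\mathcal M$ be the UHF algebra of type
$\prod_{p\in\Pi}p^\infty$.
\begin{itemize}
\item[(i)] We have
$R_s(\Lm)\otimes\mathcal M\cong R_s(\Lm')\otimes\mathcal M$.
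\item[(ii)] If $n=1$, or $k\le2$, or $H_*(\cG_\Lm)$ has no $p$-torsion for
any $p\in\Pi$, then {\rm(\ref{hk})} holds and $R_s(\Lm)\cong R_s(\Lm')$.
\end{itemize}
For every $n\ge2$ and $k\ge3$, assertion {\rm(i)} becomes false if any
prime is removed from $\Pi$. In particular the matrices do not then
determine $R_s$, and there is a $k$-graph with $n$ vertices whose path
groupoid violates the HK conjecture.
\end{cor}

\begin{proof}
A prime lies outside $\Pi$ exactly when $k\le2p-2$. Finitely generated
modules over a subring of $\mathbb Q$ are isomorphic if their
localisations at all primes of that ring are isomorphic. So Theorems
\ref{large} and \ref{onevertex} give the isomorphisms of $K$-groups needed
for (i) and (ii). All the algebras concerned are stable Kirchberg algebras
in the bootstrap class, so they are classified by these groups \cite{ph}.
Tensoring with a UHF algebra whose type does not involve $p$ does not
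change $K$-theory at $p$. The last assertions therefore follow from
Proposition \ref{examples}.
\end{proof}

\begin{rem}
For $p=2$, $n=2$ and $k=3$ the construction allows the matrices
$$
M_1=\begin{pmatrix}3&2\\2&3\end{pmatrix},\qquad
M_2=\begin{pmatrix}7&6\\6&7\end{pmatrix},\qquad
M_3=\begin{pmatrix}3&0\\0&3\end{pmatrix}.
$$
The third colour consists of three loops at each vertex. In $\Lm'$ they
commute with all the other edges, and $K_0(R_s)\cong(\Z/2)^4$. In $\Lm$
two of them are interchanged whenever they are moved past an edge with
label $1$, and $K_0(R_s)$ has an element of order $4$. By Corollary
\ref{class}, neither the rank nor the number of vertices can be lowered.
\end{rem}

\end{document}
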